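\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Infinite dimensional symmetric cones and almost transitive automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Koecher--Vinberg theorem, a self-dual cone is the cone of squares of a Jordan algebra when its automorphisms act transitively on its interior. We show that exact transitivity is unnecessary. For each $r>0$ there is a $\delta>0$ with the following property. If a self-dual cone in a Hilbert space of any dimension contains a ball of radius $r$ about a unit vector, and some orbit of its automorphism group is $\delta$-dense for Thompson's metric, then it is a cone of squares. We also show that without interior points, or without self-duality, even a dense orbit does not yield a Jordan algebra.
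\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A \emph{JH-algebra} is a real Hilbert space with a commutative bilinear product such that $x^2\bullet(x\bullet y)=x\bullet(x^2\bullet y)$ and $\ip{x\bullet y}{z}=\ip{y}{x\bullet z}$. The finite dimensional ones with a unit are the formally real Jordan algebras. Koecher \cite{Koe} and Vinberg \cite{Vin} found that these can be recognised from their cones of squares, which are exactly the \emph{symmetric} cones: the self-dual cones whose linear automorphisms act transitively on the interior.

It is a basic problem to determine how much symmetry a cone needs before it must come from a Jordan algebra, particularly in infinite dimensions. One answer involves inversion. Walsh \cite{Wa} proved that a finite dimensional cone is symmetric precisely when its interior carries a \emph{gauge-reversing} map, that is, an order-antimorphism which is homogeneous of degree $-1$. Lemmens, Roelands and Wortel \cite{LRW} extended this to reflexive order unit spaces, and their conjecture that such maps characterise JB-algebras was proved by Roelands and Tiersma \cite{RT}.

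Less is known about the original hypothesis of transitivity. For cones with interior in a Hilbert space the Koecher--Vinberg theorem is due to Chu \cite[Theorem 3.1]{Chu}. As in finite dimensions, the argument passes from transitivity of the group to infinitesimal transitivity of its Lie algebra, so it gives nothing for an action that is only close to transitive. For cones without interior, such as the positive cone of $L^2(M,\tau)$ for a finite von Neumann algebra $M$, the orbit of the unit is merely dense. There Connes \cite{Con} introduced an infinitesimal condition, \emph{facial homogeneity}. It characterises the self-dual cones associated with JBW-algebras \cite{BI,Io}, and for finite dimensional self-dual cones it is equivalent to transitivity \cite{BIL}. This leaves the question of whether approximate transitivity suffices.

In this paper we answer that question in both settings. For self-dual cones with interior, much less than a dense orbit is enough. It suffices that an orbit comes within Thompson distance $\delta$ of every interior point, where $\delta>0$ depends only on the radius of a ball inscribed about a unit vector, and not on the dimension; see Theorem~\ref{T:main}. The conclusion is that the cone is exactly symmetric. The uniformity in the dimension appears to be new even for finite dimensional cones. Without interior points the answer is negative: every separable self-dual cone is an orthogonal projection of one with a dense orbit, and the latter need not be facially homogeneous. Self-duality cannot be omitted either, since there is a strictly convex cone with interior and a dense orbit which is not a Lorentz cone.

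The proof has three steps. In Section~\ref{S:star} we construct a substitute for Vinberg's $*$-map, whose usual definition needs Lebesgue measure. In Section~\ref{S:dense} we use it to extract the Jordan product from a dense orbit. This does not rely on \cite{Chu}, so it also proves the passage from the group to its Lie algebra that is used there. In Section~\ref{S:gap} we pass from dense to $\delta$-dense orbits by means of ultraproducts. The two examples are in Section~\ref{S:ex}.

\section{Preliminaries}

\subsection{Self-dual cones}

Throughout, $H$ is a non-zero real Hilbert space with norm $|\cdot|$, and cones are closed and convex. A cone $C$ is \emph{self-dual} if it equals $C^*:=\{y\colon \ip{x}{y}\ge0\text{ for all }x\in C\}$. In that case the nearest point projection onto $C$ gives, for each $z\in H$, the \emph{Moreau decomposition} $z=z_+-z_-$ with $z_\pm\in C$ and $\ip{z_+}{z_-}=0$.

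Let $C$ be self-dual, and write $x\le y$ if $y-x\in C$. For $x\in C$ the number
\[
d(x):=\inf\{\ip{x}{p}\colon p\in C,\ |p|=1\}
\]
is the radius of the largest ball about $x$ contained in $C$. We say that $C$ has \emph{aperture at least $r$} if $d(e)\ge r$ for some unit vector $e\in C$. For instance, a Lorentz cone of any dimension has aperture at least $1/\sqrt2$.

For $x,y$ in the interior $C^\circ$, the \emph{order unit norm} and \emph{Thompson's metric} are given by
\[
\|z\|_x:=\inf\{\lambda\colon -\lambda x\le z\le\lambda x\},\qquad
d_T(x,y):=\inf\{t\ge0\colon e^{-t}x\le y\le e^tx\}.
\]
If $\pm z\le\lambda x$, then $\ip{\lambda x-z}{\lambda x+z}\ge0$. Hence
\begin{equation}\label{E:norms}
d(x)\|z\|_x\le|z|\le|x|\,\|z\|_x .
\end{equation}
Also $\|y-x\|_x\le e^{d_T(x,y)}-1$, and $d_T(x,y)\le-\log(1-\|y-x\|_x)$ when $\|y-x\|_x<1$. So near a unit vector $x\in C^\circ$ the metric $d_T$ is comparable to the norm distance, with constants depending only on a lower bound for $d(x)$.

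\subsection{Automorphisms}

Let $\Aut(C)$ be the group of bounded invertible operators $g$ with $gC=C$. By self-duality it is closed under adjoints, and we write $g^{-*}:=(g^*)^{-1}$. It acts on $(C^\circ,d_T)$ by isometries. An orbit is \emph{$\delta$-dense} if every point of $C^\circ$ is within $d_T$-distance $\delta$ of one of its points. If one orbit of a subgroup is $\delta$-dense, then all its orbits are $2\delta$-dense. By Trotter's formulas,
\[
\g(C):=\{D\in B(H)\colon e^{tD}\in\Aut(C)\text{ for all }t\in\R\}
\]
is a Lie algebra.

\begin{lemma}\label{L:bounds}
Let $C$ be self-dual, $x\in C^\circ$, and $g\in\Aut(C)$ with $d_T(gx,x)\le t$. Then $\|g^{\pm1}\|\le e^t|x|/d(x)$. If $g$ is self-adjoint and positive definite, then $\|g-1\|\le e^t-1$.
\end{lemma}
\begin{proof}
As $g^{\pm1}x\le e^tx$, both $g$ and $g^{-1}$ have norm at most $e^t$ on $(H,\|\cdot\|_x)$. The first claim follows from \eqref{E:norms}. Both operators also have spectral radius at most $e^t$, so in the positive definite case the spectrum of $g$ lies in $[e^{-t},e^t]$.
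\end{proof}

The next lemma goes back to Connes \cite{Con}.

\begin{lemma}\label{L:der}
Let $C$ be self-dual and $D\in B(H)$. Then $D\in\g(C)$ if and only if $\ip{Dp}{q}=0$ for all orthogonal $p,q\in C$.
\end{lemma}
\begin{proof}
If $D\in\g(C)$, then $\ip{e^{tD}p}{q}$ has a minimum at $t=0$. Conversely, assume the condition, let $|s|\|D\|<1$, and suppose $(1-sD)z\in C$. Then
\[
0\le\ip{(1-sD)z}{z_-}=-\ip{(1-sD)z_-}{z_-},
\]
so $z_-=0$. Thus $(1-sD)^{-1}$ maps $C$ into $C$, and so does $e^{tD}=\lim_k(1-tD/k)^{-k}$ for every $t\in\R$.
\end{proof}

\subsection{JH-algebras}

We call $C\subseteq H$ a \emph{Jordan cone} if it is the set of squares for a unital JH-algebra structure on $H$ with the given inner product. We use the following facts from \cite[Theorems 2.8 and 2.9]{LRW} and their proofs. A unital JH-algebra is a JB-algebra in an equivalent norm, it is a finite direct sum of simple ideals with one dimensional centre, and its cone of squares is self-dual. By the functional calculus, the interior of that cone consists of the exponentials.

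The following lemma is the algebraic part of the classical proof of the Koecher--Vinberg theorem, cf.\ \cite[Theorem III.3.1]{FK}.

\begin{lemma}\label{L:product}
Let $C$ be self-dual, and let $u\in C^\circ$ be fixed by all orthogonal automorphisms of $C$. Suppose that for each $z\in H$ there is a self-adjoint $L_z\in\g(C)$ with $L_zu=z$. Then $L_z$ is unique, and $x\bullet y:=L_xy$ makes $H$ a JH-algebra with unit $u$ and cone of squares $C$. Moreover,
\begin{equation}\label{E:pair}
\ip{[L_a,L_b]v}{w}=\ip{[L_v,L_w]a}{b}\qquad(a,b,v,w\in H).
\end{equation}
\end{lemma}
\begin{proof}
If $D\in\g(C)$ is self-adjoint and $Du=0$, then $e^D=1$ by Lemma~\ref{L:bounds}. So $L_z$ is unique and depends linearly on $z$.

Every skew-adjoint $X\in\g(C)$ satisfies $Xu=0$. Taking $X=[L_x,L_y]$ shows that $\bullet$ is commutative. Uniqueness gives $[X,L_z]=L_{Xz}$, so each such $X$ is a derivation of $\bullet$. It follows that
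\[
\ip{Xx}{x^2}=-\ip{x}{X(x^2)}=-2\ip{x^2}{Xx},
\]
and hence $\ip{Xx}{x^2}=0$. Both sides of \eqref{E:pair} equal $\ip{b\bullet v}{a\bullet w}-\ip{a\bullet v}{b\bullet w}$. Therefore $\ip{[L_x,L_{x^2}]v}{w}=\ip{[L_v,L_w]x}{x^2}=0$, which is the Jordan identity.

Finally, $\exp z=e^{L_z}u\in C$ for all $z$, so $C$ contains the cone of squares. Both cones are self-dual, so they coincide.
\end{proof}

\section{A substitute for the $*$-map}\label{S:star}

In this section $C$ is self-dual and $e\in C$ is a unit vector with $d(e)\ge r>0$. We let $\Aut(C)$ act on pairs by $g(x,y):=(gx,g^{-*}y)$. The aim is to find an invariant set of pairs that behaves like the graph of the Jordan inverse.

We obtain it from a convex function that equals its own conjugate. The averaging procedure is in the spirit of Asplund \cite{Asp}. For self-conjugate representations of monotone operators see \cite{BW,BMRT}, and for their use in producing invariant monotone operators see \cite{CSS}. What has to be added here is an invariant starting function and an estimate at the boundary.

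Consider functions $h\colon C^\circ\times C^\circ\to\R$ with $h(\lambda x,\mu y)=h(x,y)-\log(\lambda\mu)$ for $\lambda,\mu>0$. For such $h$ define
\begin{equation}\label{E:conj}
h^\sharp(x,y):=\sup_{x',y'\in C^\circ}\bigl(2-\ip{x}{y'}-\ip{x'}{y}-h(x',y')\bigr)\qquad(x,y\in H).
\end{equation}
Optimising over positive multiples of $x'$ and $y'$ shows that $h^\sharp(x,y)=\infty$ unless $x,y\in C\setminus\{0\}$, in which case
\begin{equation}\label{E:logconj}
h^\sharp(x,y)=\sup_{x',y'\in C^\circ}\bigl(-\log\ip{x}{y'}-\log\ip{x'}{y}-h(x',y')\bigr).
\end{equation}
Put $q(x,y):=-\log\ip{x}{y}$. On $C^\circ\times C^\circ$ the operation $h\mapsto h^\sharp$ reverses inequalities and is convex, and $h+h^\sharp\ge2q$. If $h^\sharp$ is finite there, then it has the same scaling property and $h^{\sharp\sharp}\le h$.

\begin{lemma}\label{L:h}
There is a lower semi-continuous convex function $h\colon H\times H\to(-\infty,\infty]$, finite exactly on $C^\circ\times C^\circ$ and invariant under $\Aut(C)$, such that $h=h^\sharp$. On $C^\circ\times C^\circ$ it satisfies $h\ge q$ and
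\begin{equation}\label{E:blow}
h(x,y)\ge\tfrac12\log\frac{r^3|x|}{4d(x)}-\log(|x||y|).
\end{equation}
\end{lemma}
\begin{proof}
We first work on $C^\circ\times C^\circ$. Let $h_0:=q^\sharp$. By \eqref{E:logconj} and the Cauchy--Schwarz inequality,
\[
h_0(x,y)\le-\log(d(x)d(y)).
\]
Moreover, $2q-h_0\le h_0^\sharp\le q\le h_0$. Define $h_{k+1}:=\frac12(h_k+h_k^\sharp)$. If $h_k^\sharp\le h_k$, then $h_{k+1}\le h_k$, and
\[
h_k^\sharp\le h_{k+1}^\sharp\le\tfrac12(h_k^\sharp+h_k^{\sharp\sharp})\le h_{k+1}.
\]
In particular, $0\le h_{k+1}-h_{k+1}^\sharp\le\frac12(h_k-h_k^\sharp)$. So $h:=\inf_kh_k=\sup_kh_k^\sharp$ is finite and $h^\sharp=\sup_k h_k^\sharp=h$, whence $h\ge q$. Like $q$, all these functions are invariant under $\Aut(C)$ and under interchanging $x$ and $y$.

Extend $h$ to $H\times H$ by \eqref{E:conj}, which makes it convex and lower semi-continuous. Let $p\in C$ be a unit vector, $\eps>0$, and $y':=p+\eps e$. Then $d(y')\ge\eps r$ and $\ip{e}{y'}\ge r$. Since $h\le h_1\le\frac12(h_0+q)$, we get $h(e,y')\le-\frac12\log(\eps r^3)$. Use the pair $(e,y')$ in \eqref{E:logconj} and optimise over $p$. For $x,y\in C\setminus\{0\}$ this gives
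\[
h(x,y)\ge-\log(d(x)+\eps|x|)-\log|y|+\tfrac12\log(\eps r^3).
\]
If $d(x)=0$, letting $\eps\to0$ shows that $h(x,y)=\infty$. By symmetry the same holds if $d(y)=0$. Otherwise $\eps=d(x)/|x|$ gives \eqref{E:blow}.
\end{proof}

We call
\[
R:=\{(x,y)\in C^\circ\times C^\circ\colon \ip{x}{y}=1\text{ and }h(x,y)=0\}
\]
the \emph{duality relation} of $C$. It is invariant under $\Aut(C)$. Part $(ii)$ below is a form of Minty's theorem, and we follow the method of Simons and Z\u alinescu \cite{SZ}.

\begin{proposition}\label{P:R}
The duality relation has the following properties.
\begin{itemize}
\item[$(i)$] If $(x,y),(x',y')\in R$, then $\ip{x-x'}{y-y'}\le0$, and hence
\begin{equation}\label{E:lip}
|x-x'|^2+|y-y'|^2\le|(x-y)-(x'-y')|^2.
\end{equation}
\item[$(ii)$] For each $z\in H$ there is a unique $(x,y)\in R$ with $x-y=z$.
\item[$(iii)$] There is a unique $u$ with $(u,u)\in R$. It is a unit vector, it is fixed by all orthogonal automorphisms, and $d(u)\ge r^3/4$.
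\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: As $h=h^\sharp$, we have $\ip{x}{y'}+\ip{x'}{y}\ge2=\ip{x}{y}+\ip{x'}{y'}$.

$(ii)$: Uniqueness follows from \eqref{E:lip}. The function $h(x,y)+\frac12|x-z|^2+\frac12|y+z|^2$ is strongly convex and lower semi-continuous, so it has a minimiser $(x,y)$. Put $a:=y+z$ and $b:=x-z$. Minimality gives
\[
h(x',y')\ge h(x,y)-\ip{x'-x}{b}-\ip{a}{y'-y}\qquad(x',y'\in H).
\]
So $h(a,b)=h^\sharp(a,b)=2-\ip{a}{y}-\ip{x}{b}-h(x,y)$. This is finite, so $a,b\in C^\circ$, and
\[
\bigl(h(a,b)-1+\ip{a}{b}\bigr)+\bigl(h(x,y)-1+\ip{x}{y}\bigr)=\ip{x-a}{y-b}=-|x-y-z|^2.
\]
Both brackets are non-negative, since $h\ge q$ and $-\log t\ge1-t$. Hence $x-y=z$ and both brackets vanish. This forces $\ip{x}{y}=1$ and $h(x,y)=0$.

$(iii)$: Take $z=0$ in $(ii)$, and use the invariance of $R$ and \eqref{E:blow}.
\end{proof}

We refer to $u$ as the \emph{centre} of $C$.

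\section{Cones with a dense orbit}\label{S:dense}

The automorphisms that move $u$ a small distance need not be close to the identity. The point of the duality relation is that if $g$ moves the pair $(u,u)$ a small distance, then $gg^*$ is close to the identity.

\begin{proposition}\label{P:denseR}
Let $C$ be a self-dual cone with non-empty interior, duality relation $R$ and centre $u$. If the orbit of $(u,u)$ is dense in $R$, then the hypotheses of Lemma~\ref{L:product} hold, so $C$ is a Jordan cone.
\end{proposition}
\begin{proof}
Fix $z\in H$. By Proposition~\ref{P:R}, for each $\eps>0$ there is a $g\in\Aut(C)$ such that $(x,y):=g(u,u)$ satisfies $|x-y-\eps z|\le\eps^2$. By \eqref{E:lip}, both $x$ and $y$ are within $O(\eps)$ of $u$.

The positive definite automorphism $A:=gg^*$ maps $y$ to $x$, so $\|A-1\|=O(\eps)$ by Lemma~\ref{L:bounds}. The self-adjoint operators $D_\eps:=(A-1)/\eps$ are therefore bounded as $\eps\to0$, and
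\[
D_\eps u=\eps^{-1}(x-y)+D_\eps(u-y)\to z.
\]
Let $p,q\in C$ be orthogonal. Then $\ip{Ap}{q}$ and $\ip{A^{-1}p}{q}$ are non-negative, and their sum is $\ip{A^{-1}(A-1)^2p}{q}=O(\eps^2)$. Hence $\ip{D_\eps p}{q}\to0$. By Lemma~\ref{L:der}, any weak operator cluster point $L_z$ of $D_\eps$ lies in $\g(C)$. It is self-adjoint and $L_zu=z$.
\end{proof}

To obtain density in $R$ from density in $C^\circ$ we adapt Kenderov's argument \cite{Ken} for the generic continuity of monotone operators. For a set of pairs $Q$ we write $Q(U):=\{y\colon (x,y)\in Q\text{ for some }x\in U\}$.

\begin{lemma}\label{L:cont}
Let $C$ be self-dual, and let $G$ be a subgroup of $\Aut(C)$ with a dense orbit in $C^\circ$. Let $Q\subseteq C^\circ\times C$ be non-empty and $G$-invariant, with $\ip{x}{y}=1$ and $\ip{x-x'}{y-y'}\le0$ for all $(x,y),(x',y')\in Q$. Then each $x\in C^\circ$ has neighbourhoods $V$ for which $Q(V)$ has arbitrarily small diameter.
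\end{lemma}
\begin{proof}
Let $U$ be the open $d_T$-ball of radius $1$ about $x$. All $G$-orbits in $C^\circ$ are dense, so $Q(U)$ is non-empty. It is bounded, because $|y'|\le1/d(x')$ for $(x',y')\in Q$. Let $m:=\sup\{|y|\colon y\in Q(U)\}$ and $\eps>0$. Choose $(x_0,y_0)\in Q$ with $x_0\in U$ and $|y_0|^2\ge m^2-\eps^2$, and choose $t>0$ with $x_0-ty_0\in U$.

Let $U'$ be the set of points $x_0-ty_0+w$ in $U$ with $|w|<t\eps^2/(2m)$. If $y\in Q(U')$, then $\ip{w-ty_0}{y-y_0}\le0$ for some such $w$. So $\ip{y_0}{y-y_0}\ge-\eps^2$, and
\[
|y-y_0|^2=|y|^2-|y_0|^2-2\ip{y_0}{y-y_0}\le3\eps^2.
\]
Now take $g\in G$ with $gx\in U'$ and put $V:=g^{-1}U'$. Then $Q(V)=g^*Q(U')$. As $d_T(gx,x)<1$, Lemma~\ref{L:bounds} bounds $\|g\|$ independently of $\eps$.
\end{proof}

\begin{theorem}\label{T:dense}
If $C$ is self-dual and $\Aut(C)$ has a dense orbit in $C^\circ\neq\emptyset$, then $C$ is a Jordan cone, with its centre as unit.
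\end{theorem}
\begin{proof}
Let $(x,y)\in R$ and choose $g_k\in\Aut(C)$ with $g_ku\to x$. Lemma~\ref{L:cont} gives $g_k^{-*}u\to y$, so Proposition~\ref{P:denseR} applies.
\end{proof}

We will also need some information about transitive subgroups.

\begin{corollary}\label{C:polar}
Let $C$ be self-dual, and let $G$ be a subgroup of $\Aut(C)$ that is closed under adjoints and transitive on $C^\circ\ne\emptyset$. Then $G$ contains every $e^{L_z}$. Each $g\in G$ can be written as $e^{L_z}k$, where $k\in G$ is an orthogonal Jordan automorphism.
\end{corollary}
\begin{proof}
Suppose that $k\in\Aut(C)$ fixes $u$. Then $(u,k^{-*}u)\in R$, so $k^*u=u$ by Lemma~\ref{L:cont}, and $k^*k=1$ by Lemma~\ref{L:bounds}. By uniqueness $kL_ak^{-1}=L_{ka}$, so $k$ is a Jordan automorphism. Hence any $g\in\Aut(C)$ with $gu=\exp z$ has the form $e^{L_z}k$ with $k$ as above. Choosing $g\in G$ with $gu=\exp(z/2)$ gives $e^{L_z}=gg^*\in G$, and both claims follow.
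\end{proof}

\section{Cones with a nearly dense orbit}\label{S:gap}

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. In this section limits in $n$ are taken along $\mathcal U$, and ``for most $n$'' means for all $n$ in a member of $\mathcal U$. We call a sequence of self-dual cones $C_n\subseteq H_n$ \emph{$r$-admissible} if each has aperture at least $r$ and $G_n:=\Aut(C_n)$ has a $\delta_n$-dense orbit, where $\delta_n\to0$. The goal is to show that $C_n$ is then a Jordan cone for most $n$.

Let $R_n$ and $u_n$ be the duality relation and the centre of $C_n$. Let $H$ be the ultraproduct of the $H_n$, and let $C\subseteq H$ consist of the classes of bounded sequences $(x_n)$ with $x_n\in C_n$. Clearly $C\subseteq C^*$. Taking Moreau decompositions termwise writes each $z\in H$ as a difference of orthogonal elements of $C$, so $C=C^*$. The class $u$ of $(u_n)$ lies in $C^\circ$, as $d(u_n)\ge r^3/4$.

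Let $G\subseteq\Aut(C)$ be the group of operators represented by sequences $g_n\in G_n$ with $\sup_n\|g_n^{\pm1}\|<\infty$. The norm of such an operator is $\lim\|g_n\|$, and $G$ is closed under adjoints. Each $x\in C^\circ$ has a representative with $d_T(x_n,u_n)$ bounded. Choose $g_n\in G_n$ with $d_T(g_nu_n,x_n)\le2\delta_n$. By Lemma~\ref{L:bounds} these define a $g\in G$ with $gu=x$. Thus $G$ is transitive on $C^\circ$.

By Theorem~\ref{T:dense}, $H$ is a unital JH-algebra with cone of squares $C$, and Corollary~\ref{C:polar} applies to $G$. Write
\[
H=J_1\oplus\dots\oplus J_m
\]
as the orthogonal sum of its simple ideals. We treat the cases $m=1$ and $m\ge2$ separately. The first uses commutators to produce small displacements, as in the Zassenhaus lemma and the Kazhdan--Margulis theorem \cite{KM}.

\begin{proposition}\label{P:simple}
If $m=1$, then $C_n$ is a Jordan cone for most $n$.
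\end{proposition}
\begin{proof}
Equip $R_n$ with the $G_n$-invariant metric $d_T(x,x')+d_T(y,y')$. Let $O_n$ be the orbit of $(u_n,u_n)$, and let $\rho_n$ be the supremum of the distances from points of $R_n$ to $O_n$. By Proposition~\ref{P:denseR} it suffices to show that $\rho_n=0$ for most $n$.

We first check that $\rho_n\to0$. Let $Q$ be the set of pairs in $C^\circ\times C$ that have representatives $(x_n,y_n)\in R_n$. It satisfies the hypotheses of Lemma~\ref{L:cont} and contains $(u,u)$. Any sequence $(x_n,y_n)\in R_n$ can be moved by elements of $G_n$ so that $d_T(x_n,u_n)\le2\delta_n$. It then represents a pair $(u,y)\in Q$, and $y=u$ by that lemma. So its distance to $O_n$ tends to $0$, as required. Note also that every orthogonal $k\in G$ fixes $u$, since $(ku,ku)\in Q$ gives $|ku-u|^2\le0$.

Suppose that $\rho_n>0$ for most $n$. Consider sequences $g_n=1+\rho_nD_n\in G_n$ with $(D_n)$ bounded, and let $D$ be the operator represented by $(D_n)$. The sequence $\rho_n^{-1}(g_nu_n-g_n^{-*}u_n)$ represents $(D+D^*)u$. Let $T$ be the set of all vectors obtained in this way. Taking products and inverses shows that $T$ is an additive group. Scalars show that $\R u\subseteq T$, and conjugation shows that $kT=T$ for every orthogonal $k\in G$.

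We claim that $T$ spans a dense subspace. Let $(z_n)$ represent $z\in H$. By Proposition~\ref{P:R} there is a pair in $R_n$ with difference $\rho_nz_n$, and it lies within $O(\rho_n)$ of $(u_n,u_n)$. Choose $(x_n,y_n)=f_n(u_n,u_n)\in O_n$ within distance $2\rho_n$ of it. Then $|x_n-y_n-\rho_nz_n|\le4\rho_n$ for most $n$. The operator $g_n:=f_nf_n^*$ maps $y_n$ to $x_n$, so $\|g_n-1\|=O(\rho_n)$ by Lemma~\ref{L:bounds}. The corresponding $D$ is self-adjoint and $|Du-z|\le4$. So every point of $H$ is within distance $8$ of $T$, which proves the claim.

Next we show that $T$ itself is dense. Let $a,b\in H$ and $X:=[L_a,L_b]$. By Corollary~\ref{C:polar}, $G$ contains
\[
f_t:=e^{tL_a}e^{tL_b}e^{-tL_{a+b}}=1+\tfrac12t^2X+O(t^3)
\]
and also its orthogonal part $k_t:=(f_tf_t^*)^{-1/2}f_t$. Since $X$ is skew-adjoint, $f_tf_t^*=1+O(t^3)$, so $k_t=1+\frac12t^2X+O(t^3)$. For $v\in T$ all integer multiples of $k_tv-v$ lie in $T$, and therefore $\R Xv\subseteq\overline T$. By the claim, $\overline T$ contains the closed linear span of $u$ and the ranges of all $[L_a,L_b]$.

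If $w$ is orthogonal to this span, then $[L_a,L_b]w=0$ for all $a,b$. By \eqref{E:pair}, $w$ is central, so it is a multiple of the unit. As $\ip{w}{u}=0$ and $u\in C^\circ$, we get $w=0$. Thus $\overline T=H$.

Finally, choose $(x_n,y_n)\in R_n$ at distance at least $\rho_n/2$ from $O_n$. After applying an element of $G_n$ we may assume that it is within $2\rho_n$ of $(u_n,u_n)$, so that $\rho_n^{-1}(x_n-y_n)$ is bounded. Let $\eta>0$. As $T$ is dense, there are $(x_n',y_n')\in O_n$ with
\[
|(x_n-y_n)-(x_n'-y_n')|\le\eta\rho_n\qquad\text{for most }n.
\]
By \eqref{E:lip} the distance between the two pairs is at most $c\eta\rho_n$ for most $n$, where $c$ depends only on $r$. For small $\eta$ this is a contradiction.
\end{proof}

When $m\ge2$ commutators give no control over the central directions. Instead we show that the decomposition of the limit is already present in $C_n$. Compare Vey's splitting theorem for divisible cones \cite{Vey}.

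\begin{proposition}\label{P:split}
If $m\ge2$, then for most $n$ the cone $C_n$ is an orthogonal direct sum of two non-zero self-dual cones. Their automorphism groups have $\delta_n'$-dense orbits, where $\delta_n'\to0$.
\end{proposition}
\begin{proof}
The orthogonal projection $P$ onto $J_1$ is multiplication by the unit of $J_1$. So $A:=1+15P$ and its square root belong to $G$, and $A$ is represented by positive definite operators $A_n\in G_n$. Since $\|(A_n-1)(A_n-16)\|\to0$, the spectrum of $A_n$ lies in $[\frac34,\frac54]\cup[15,17]$ for most $n$. The spectral projections $P_n$ for the second interval represent $P$.

For $g\in G_n$ put $b(g):=\|(1-P_n)gP_n\|$. Then
\begin{equation}\label{E:b}
b(fg)\le b(f)\|g\|+\|f\|b(g)\qquad\text{and}\qquad b(A_n^{-1}gA_n)\ge12\,b(g).
\end{equation}
Let
\[
S_n:=\{g\in G_n\colon \|g^{\pm1}\|\le4,\ b(g)\le\tfrac18\},\qquad \beta_n:=\sup_{g\in S_n}b(g).
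\]
By Corollary~\ref{C:polar} each $g\in G$ permutes the ideals $J_i$. If $g$ is represented by elements of $S_n$, then it fixes $J_1$, as otherwise $\|(1-P)gP\|=\|gP\|\ge\frac14$. So $g$ commutes with $P$. Conversely, if $g\in G$ commutes with $P$ and $\|g^{\pm1}\|<4$, then any representatives $g_n\in G_n$ lie in $S_n$ for most $n$.

We claim that $\beta_n=0$ for most $n$. Choose $g_n\in S_n$ with $b(g_n)\ge\beta_n/2$, and let $g\in G$ be the operator they represent. As $g$ commutes with $A$, it is also represented by $g_n':=A_n^{-1}g_nA_n$. Write $g=e^{L_z}k$ with $k$ orthogonal, and let $f_n\in G_n$ represent $f:=e^{L_z/2}$. Both $f$ and $f^{-1}g$ commute with $P$, and they and their inverses have norm at most $2$. So for most $n$, both $f_n$ and $f_n^{-1}g_n'$ lie in $S_n$ and have norm at most $\frac52$. Now \eqref{E:b} gives
\[
6\beta_n\le b(g_n')\le5\beta_n,
\]
which proves the claim.

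Let $G_n'$ be the group of elements of $G_n$ that commute with $P_n$. If $z$ is small and $g_n\in G_n$ represent $e^{L_z}$, then $g_n,g_n^*\in S_n$ for most $n$, so $g_n\in G_n'$ by the claim. Taking powers, we see that every $e^{L_z}$ is represented by elements of $G_n'$. These operators generate a transitive group on $C^\circ$. Hence the functions $F_n(x):=d_T(x,G_n'u_n)$ satisfy
\[
\eta_n:=\sup\{F_n(x)\colon d_T(x,u_n)\le1\}\to0.
\]
By invariance, $F_n(x)<1$ implies $F_n(x)\le\eta_n$. As $C_n^\circ$ is connected and $F_n$ is continuous, $F_n\le\eta_n$ everywhere for most $n$. So $G_n'u_n$ is $\delta_n'$-dense, with $\delta_n':=\eta_n+1/n$.

Recall that $Pu$ and $(1-P)u$ lie in $C$, and that $d(u_n)\ge r^3/4$. So for most $n$, the operators $1+P_n$ and $2-P_n$ map all points within distance $\delta_n'$ of $u_n$ into $C_n$. They commute with $G_n'$, so they map all of $C_n$ into $C_n$. The same is then true of
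\[
P_n=\lim_{j\to\infty}2^{-j}(1+P_n)^j\qquad\text{and}\qquad 1-P_n=\lim_{j\to\infty}2^{-j}(2-P_n)^j.
\]
Thus $C_n=P_nC_n\oplus(1-P_n)C_n$. Each summand is self-dual in the range of its projection, and $G_n'$ acts on its interior with a $\delta_n'$-dense orbit.
\end{proof}

\begin{theorem}\label{T:seq}
If $(C_n)$ is $r$-admissible for some $r>0$, then $C_n$ is a Jordan cone for most $n$.
\end{theorem}
\begin{proof}
We may take $r=N^{-1/2}$ with $N$ a positive integer, and we argue by induction on $N$. If $m=1$, then Proposition~\ref{P:simple} applies. Otherwise $C_n=C_n'\oplus C_n''$ for most $n$, as in Proposition~\ref{P:split}. Let $e=e'+e''$ be a unit vector with $d(e)\ge r$. Within the summands we have $d(e'),d(e'')\ge r$, so $|e'|,|e''|\ge r$. Hence $N\ge2$ and $|e'|^2,|e''|^2\le1-1/N$. After normalising $e'$ and $e''$, both summands have aperture at least $(N-1)^{-1/2}$. By induction they are Jordan cones for most $n$, and then so is their sum.
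\end{proof}

\section{Cones without a Jordan structure}\label{S:ex}

\subsection{Self-dual cones with empty interior}

For a face $F$ of a self-dual cone $C$, let $F^\perp$ be the set of elements of $C$ orthogonal to $F$, and let $P_F$ be the orthogonal projection onto the closed span of $F$. The cone is \emph{facially homogeneous} \cite{Con} if $P_F-P_{F^\perp}\in\g(C)$ for every face $F$.

An \emph{embedding} of a self-dual cone $C_0\subseteq H_0$ in a self-dual cone $C\subseteq H$ is a linear isometry $j\colon H_0\to H$ with $jC_0\subseteq C$. Then $j^*C\subseteq C_0^*=C_0$, so $C_0$ is both a section and an orthogonal projection of $C$. A \emph{partial symmetry} of $C$ is an isometric isomorphism between two self-dual cones embedded in $C$.

\begin{lemma}\label{L:extend}
Let $\varphi$ be a partial symmetry of a separable self-dual cone $C$. Then $C$ embeds in a separable self-dual cone $C'$ in such a way that $\varphi$ extends to an embedding of $C$ in $C'$.
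\end{lemma}
\begin{proof}
Let $C_0\subseteq H_0$ be the domain of $\varphi$, and let $\iota\colon H_0\to H$ be the inclusion. Glue two copies of $H$ by identifying $\varphi x$ in the first with $\iota x$ in the second, for $x\in H_0$, keeping the two orthogonal complements perpendicular. If $x$ lies in the first copy of $C$ and $y$ in the second, then $\ip{x}{y}=\ip{\varphi^*x}{\iota^*y}\ge0$.

As in \cite{BF}, use Zorn's lemma to enlarge the union of the two copies to a maximal set $C'$ with pairwise non-negative inner products. Maximality means that $C'=(C')^*$. Identify $C$ with the first copy. The map onto the second copy extends $\varphi$.
\end{proof}

The construction below is a back-and-forth argument of Fra\"iss\'e type. The result is an analogue of Lusky's theorem \cite{Lu} on almost transitive Banach spaces.

\begin{theorem}\label{T:nointerior}
Every separable self-dual cone embeds in a separable self-dual cone $C$ on whose unit vectors the orthogonal automorphisms act with all orbits dense. In particular, there is a separable self-dual cone that is not facially homogeneous, although $\Aut(C)x$ is dense in $C$ for every non-zero $x\in C$.
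\end{theorem}
\begin{proof}
Starting from the given cone, we build a chain of separable self-dual cones $C_n\subseteq H_n$, each with finitely many partial symmetries. At stage $n$ we apply Lemma~\ref{L:extend} to each of these and then to its inverse, so that its domain and range come to contain $C_n$. A half-line is self-dual in its span, so we can also add a partial symmetry sending a given unit vector of $C_n$ to another one. We fix countable dense sets of unit vectors in the $C_n$, and arrange that every pair from their union is treated at some stage.

Let $H$ and $C$ be the completions of the unions. If $z\in C^*$, then its projections onto the $H_n$ lie in $C_n$ and converge to $z$. So $C$ is self-dual. Each partial symmetry has become an orthogonal automorphism of $C$, and the first assertion follows.

For the second, start from the cone $C_0\subseteq\R^3$ generated by
\[
p_i:=\bigl(\cos(2\pi i/5),\ \sin(2\pi i/5),\ \sqrt{\cos(\pi/5)}\bigr)\qquad(i\in\mathbb Z/5\mathbb Z).
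\]
It is self-dual, because $p_i$ is the inner normal of the facet spanned by $p_{i+2}$ and $p_{i+3}$. A one-parameter group of automorphisms fixes each of the five extreme rays, so $\g(C_0)$ consists of scalars. Suppose that $C$ is facially homogeneous. Let $F$ be the face of $C$ generated by $p_0$, and put $D:=P_F-P_{F^\perp}$. By Lemma~\ref{L:der}, the compression of $D$ to $\R^3$ lies in $\g(C_0)$. This is impossible, as $Dp_0=p_0$ and $Dp_2=-p_2$.
\end{proof}

An ultrapower of this last cone is again self-dual and contains $C_0$. So it is not facially homogeneous, even though its automorphism group is transitive on all its non-zero vectors.

\subsection{Strictly convex cones}

A cone with interior is \emph{strictly convex} if each of its boundary rays is extreme. In dimension at least three, the only strictly convex Jordan cones are the Lorentz cones; see \cite{LRvI}. The following example rests on the change of density that makes $L^p[0,1]$ almost transitive.

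\begin{theorem}\label{T:strict}
There is a strictly convex cone $C$ in a separable Hilbert space such that $C$ and $C^*$ have non-empty interior and $\Aut(C)$ has a dense orbit in $C^\circ$, but $C$ is not linearly isomorphic to a Lorentz cone.
\end{theorem}
\begin{proof}
Let $\psi(t):=t^2+\max\{t,0\}^2$. For a measurable function $b$ on $\R$ and $v\in L^2(\R)$ put
\[
f_b(v):=\int_\R\bigl(\psi(b+v)-\psi(b)-\psi'(b)v\bigr)\,d\omega.
\]
Then $|v|^2\le f_b(v)\le2|v|^2$. Let $a(\omega):=\operatorname{sign}\omega$ and $f:=f_a$. Let $C\subseteq\R\oplus L^2(\R)\oplus\R$ be the closure of
\[
\{(t,v,s)\colon s>0,\ t>sf(v/s)\}.
\]
It lies between two cones isomorphic to Lorentz cones, so $C$ and $C^*$ have interior. It is strictly convex, because $f$ is strictly convex and the only ray of $C$ with $s=0$ is the one through $(1,0,0)$. The restriction of $f$ to the line through $\mathbf 1_{[0,1]}$ is not twice differentiable at $-\mathbf 1_{[0,1]}$. So $C$ has a three dimensional section through its interior that is not elliptic, and $C$ is not isomorphic to a Lorentz cone.

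The functions $x\in L^2(\R)$ with $a+x\neq0$ almost everywhere are dense. Fix such an $x$ and $\lambda>0$, and put $b:=(a+x)/\lambda$. The sets $\{b>0\}$ and $\{b<0\}$ both have infinite mass for the non-atomic $\sigma$-finite measure $b^2d\omega$. So there is a measure space isomorphism $\theta\colon(\R,b^2d\omega)\to(\R,d\omega)$ with $a\circ\theta=\operatorname{sign}b$. The operator $Uv(\omega):=|b(\omega)|\,v(\theta(\omega))$ is orthogonal. As $\psi$ is positively homogeneous of degree $2$, we have $f_{a+x}(\lambda Uv)=\lambda^2f(v)$. With $w:=\psi'(a+x)-\psi'(a)\in L^2(\R)$ this gives
\[
f(x+\lambda Uv)=f(x)+\lambda\ip{w}{Uv}+\lambda^2f(v).
\]
Hence
\[
(t,v,s)\mapsto\bigl(\lambda^2t+\lambda\ip{w}{Uv}+sf(x),\ \lambda Uv+sx,\ s\bigr)
\]
is an automorphism of $C$. It sends $(1,0,1)$ to $(\lambda^2+f(x),x,1)$, and the positive multiples of these points are dense in $C^\circ$.
\end{proof}

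\section{Main result}

We can now state and prove the gap theorem.

\begin{theorem}\label{T:main}
For every $r>0$ there is a $\delta(r)>0$ with the following property. Let $C$ be a self-dual cone in a real Hilbert space $H$ of any dimension, containing a ball of radius $r$ about a unit vector. Then these statements are equivalent:
\begin{itemize}
\item[$(i)$] Some orbit of $\Aut(C)$ is $\delta(r)$-dense in $(C^\circ,d_T)$.
\item[$(ii)$] Some orbit of $\Aut(C)$ is dense in $C^\circ$.
\item[$(iii)$] $\Aut(C)$ is transitive on $C^\circ$.
\item[$(iv)$] $H$, with its given inner product, is a unital JH-algebra whose cone of squares is $C$.
\end{itemize}
\end{theorem}
\begin{proof}
If $(iv)$ holds, then the quadratic representation of $x^{1/2}$ is an automorphism that sends the unit to $x$, for each $x\in C^\circ$. This gives $(iii)$. The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ hold for any choice of $\delta(r)>0$.

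Suppose that no choice of $\delta(r)$ makes $(i)$ imply $(iv)$. Then for each $n$ there is a self-dual cone $C_n$ of aperture at least $r$ that has a $\frac1n$-dense orbit and is not a Jordan cone. The sequence $(C_n)$ is $r$-admissible, which contradicts Theorem~\ref{T:seq}.
\end{proof}

The proof gives no numerical value for $\delta(r)$. We do not know whether it can be chosen independently of $r$.

\end{document}
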